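\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\allowdisplaybreaks

\begin{document}

\title[A Siegel--Weil formula for finite quadratic modules]{A Siegel--Weil formula for finite quadratic modules in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F46, 11E08, 94B05, 81T45}
\keywords{Weil representation; Siegel--Weil formula; self-dual codes; Poincar\'e series; theta series; stabilizer states.}

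\begin{abstract}
Let $D$ be a finite quadratic module with a Lagrangian subgroup and let $g\geq1$. The average of the delta function at the origin under the genus $g$ Weil representation is the Poincar\'e series $P_g$ of $D$. It is the sum over handlebodies in the abelian Chern--Simons theory attached to $D$. For every $D$ and $g$ we write $P_g$ as an explicit weighted sum over the Lagrangians of $D$. The weight of a Lagrangian is a product that depends only on its $p$-ranks. We then determine exactly when $P_g$ can be written with non-negative weights. For the gauge group $(\zz/N\zz)^n$ this is possible if and only if $N$ is squarefree or $g\geq n-1$. We also apply the formula to traces of Siegel theta series and to moments of stabilizer states in arbitrary local dimension.
\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec_intro}

We write $e(x)=e^{2\pi ix}$. The letter $p$ is reserved for primes and $g$ for a positive integer. For a finite abelian group $A$ we write $A_p$ for its $p$-primary part, $A[p]$ for its $p$-torsion and $\rk_pA$ for the dimension of $A[p]$ over $\ff_p$.

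A \emph{finite quadratic module} is a finite abelian group $D$ with a map $q:D\to\qq/\zz$ such that $q(nx)=n^2q(x)$ and $b(x,y):=q(x+y)-q(x)-q(y)$ is a non-degenerate bilinear form. A subgroup is \emph{isotropic} if $q$ vanishes on it. An isotropic subgroup $C$ is a \emph{Lagrangian} if $C=C^\perp$, or equivalently if $|C|^2=|D|$. We denote the set of Lagrangians by $\LL(D)$, and we always assume that it is not empty.

Let $\cc[D^g]$ be the space of functions on $D^g$ with its standard inner product. For $i\neq j$ we define unitary operators on it by
\begin{align*}
(T_if)(x)&=e(q(x_i))f(x),\\
(S_if)(x)&=|D|^{-1/2}\sum_{y\in D}e(-b(x_i,y))f(x_1,\ldots,x_{i-1},y,x_{i+1},\ldots,x_g),\\
(U_{ij}f)(x)&=f(x_1,\ldots,x_{i-1},x_i+x_j,x_{i+1},\ldots,x_g).
\end{align*}
They generate a finite group $G_g(D)$, the image of $\Sp_{2g}(\zz)$ in the Weil representation. If $\delta_0$ is the delta function at the origin, the \emph{Poincar\'e series} of $D$ is
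\[
P_g=P_g(D):=\frac1{|G_g(D)|}\sum_{\gamma\in G_g(D)}\gamma\,\delta_0 .
\]
This is the orthogonal projection of $\delta_0$ onto the invariants of $G_g(D)$. For $C\in\LL(D)$ let $\psi_C$ be the indicator function of $C^g$. By a theorem of Nebe, Rains and Sloane \cite[Chapter 5]{NRS} the $\psi_C$ span the invariants. Hence
\begin{equation}\label{eq:exp}
P_g=\sum_{C\in\LL(D)}w(C)\,\psi_C
\end{equation}
for some numbers $w(C)$, and \eqref{eq:exp} holds exactly when
\begin{equation}\label{eq:system}
\sum_{C\in\LL(D)}w(C)\,|C\cap C'|^g=1\quad\text{for all }C'\in\LL(D).
\end{equation}

An identity \eqref{eq:exp} is a finite analogue of the Siegel--Weil formula \cite{siegel}, with $P_g$ in place of the Eisenstein series and the $\psi_C$ in place of theta series. It has received much attention in three-dimensional gravity, following \cite{castro,MW}. There $D$ is the group of anyons of an abelian Chern--Simons theory and $P_g$ is its sum over handlebodies of genus $g$. The Lagrangians, also called even self-dual codes, label conformal field theories on the boundary, and \eqref{eq:exp} presents the sum over handlebodies as an ensemble average of these theories, provided that the weights are non-negative \cite{ADS,BDS}. Aharony, Dymarsky and Shapere \cite{ADS} expected an identity of this kind for general $D$ and left the weights undetermined.

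The weights are known in the following cases. If $q$ takes values in $\frac1N\zz/\zz$ with $N$ squarefree, then the isometries of $D$ permute the Lagrangians transitively and the weights can be taken equal, see \cite{NRS}, \cite[Theorem 5.3]{GNW} and \cite{DHM}. For $g=1$, Meruliya and Mukhi \cite{MM} and Raeymaekers \cite{Ray} treated the doubles of the cyclic modules that belong to $SU(N)_1$ and $U(1)_k$, and they found positive weights. The weights become equal as $g\to\infty$ \cite{DS}, and further examples are computed in \cite{Ang}. For $g=1$, M\"uller and Scheithauer \cite{MS} evaluate the projection onto the invariants in terms of Gauss sums. In general there are many classes of Lagrangians and the system \eqref{eq:system} may be singular. To our knowledge no general solution was known, and it was not known when a non-negative one exists. We settle both questions for all $D$ and $g$.

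We put
\[
D_p^\circ:=\{x\in D[p]:p\,q(x)=0\},\qquad
\kappa_p:=\min_{C\in\LL(D)}\rk_pC,\qquad
s_p:=\dim_{\ff_p}D_p^\circ-\kappa_p .
\]
The group $D_p^\circ$ equals $D[p]$ if $p$ is odd and has index at most $2$ in it if $p=2$. Theorem \ref{th:type} will show that
\begin{equation}\label{eq:ineq}
0\leq s_p\leq\kappa_p\leq s_p+2 .
\end{equation}

\begin{theorem}[Main Theorem]\label{th:main}
Let $D$ be a finite quadratic module with a Lagrangian and let $g\geq1$. Then
\[
P_g=c_g(D)\sum_{C\in\LL(D)}W_g(C)\,\psi_C,
\]
where
\begin{align*}
W_g(C)&:=\prod_p\ \prod_{j=\kappa_p}^{\rk_pC-1}\bigl(1-p^{\,j-g-1}\bigr),\\
c_g(D)&:=|D|^{-g/2}\prod_p\ \prod_{j=0}^{s_p-1}\bigl(1+p^{\,j-g}\bigr)^{-1}.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:tuples}
The number of $(g+1)$-tuples that generate $C$ is $|C|^{g+1}\prod_p\prod_{j=0}^{\rk_pC-1}(1-p^{j-g-1})$. Suppose that some Lagrangian can be generated by $g+1$ elements. Then Theorem \ref{th:main} says that $P_g$ is a positive multiple of
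\[
\sum_{\substack{y\in D^{g+1}\\ \langle y\rangle\in\LL(D)}}\psi_{\langle y\rangle},
\]
where $\langle y\rangle$ is the subgroup generated by the entries of $y$.
\end{remark}

For squarefree $N$ as above all Lagrangians have the same $p$-ranks, so Theorem \ref{th:main} gives equal weights. It also gives $W_g(C)\to1$ as $g\to\infty$. In small genus the weights can be negative. For example, let $D=(\zz/4\zz)^3\oplus(\zz/4\zz)^3$ with $q(x,y)=x\cdot y/4$, and let $\Sigma_r$ be the sum of the $\psi_C$ with $\rk_2C=r$. Then
\begin{equation}\label{eq:example}
P_1=\tfrac1{576}\bigl(\Sigma_3-\Sigma_4+3\,\Sigma_5-21\,\Sigma_6\bigr).
\end{equation}
The $\psi_C$ are linearly independent if and only if $g\geq s_p$ for all $p$ (Corollary \ref{cor:indep}). So a negative $W_g(C)$ does not by itself exclude another, non-negative, choice of weights. The next theorem shows that there is never such a choice. We call $p$ \emph{obstructive} for $(D,g)$ if $\kappa_p>g+1$ and some Lagrangian has $p$-rank greater than $\kappa_p$.

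\begin{theorem}\label{th:pos}
Let $D$ and $g$ be as in Theorem \ref{th:main}.
\begin{itemize}
\item[(i)] If no prime is obstructive, then $W_g(C)\geq0$ for every $C\in\LL(D)$.
\item[(ii)] If $p$ is obstructive, then $P_g$ is not a linear combination of the $\psi_C$ with non-negative coefficients. If moreover $(g,\kappa_p,s_p)\neq(1,3,1)$, then $P_g$ takes a negative value.
\end{itemize}
\end{theorem}

Sections \ref{sec_cs} and \ref{sec_theta} contain applications. In Section \ref{sec_local} we attach a quadratic space over $\ff_p$ to each Lagrangian and determine its type. In Section \ref{sec_orth} we use these spaces to prove an orthogonal relation. The two theorems are proved in Sections \ref{sec_proof} and \ref{sec_pos}.

\section{Applications to abelian Chern--Simons theories}\label{sec_cs}

The gauge theory of a finite abelian group $A$ corresponds to $D=A\oplus\widehat A$, where $\widehat A=\operatorname{Hom}(A,\qq/\zz)$ and $q(x,\chi)=\chi(x)$. For $A=(\zz/N\zz)^n$ the Lagrangians are the even self-dual codes of \cite{ADS,BDS}.

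\begin{corollary}\label{cor:gauge}
Let $D=A\oplus\widehat A$. Then $\kappa_p=s_p=\rk_pA$ for all $p$, and the following are equivalent.
\begin{itemize}
\item[(a)] $P_g$ is a non-negative linear combination of the $\psi_C$.
\item[(b)] All values of $P_g$ are non-negative.
\item[(c)] $g\geq\rk_pA-1$ for every $p$ with $pA_p\neq0$.
\end{itemize}
For $A=(\zz/N\zz)^n$ they hold if and only if $N$ is squarefree or $g\geq n-1$.
\end{corollary}

\begin{proof}
Let $n=\rk_pA$. We have $D_p^\circ=D[p]$, so $\kappa_p+s_p=2n$. Since $A$ is a Lagrangian, \eqref{eq:ineq} gives $s_p\leq\kappa_p\leq n$. Hence $\kappa_p=s_p=n$. If $pA_p=0$, every Lagrangian has $p$-rank $n$. Otherwise the Lagrangian $pA\oplus\widehat A[p]$ has $p$-rank greater than $n$. Now we apply Theorem \ref{th:pos}.
\end{proof}

With $A=(\zz/4\zz)^3$ and $g=1$ we obtain \eqref{eq:example}.

Next let $A$ be any finite quadratic module, with or without a Lagrangian, and let $A^-$ be $A$ with the opposite form. If $A$ is the discriminant form of a positive definite even lattice, then $P_g(A\oplus A^-)$ describes the modular average of the squared modulus of the vacuum character of the lattice theory.

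\begin{corollary}\label{cor:double}
Let $D=A\oplus A^-$. Then $\kappa_p=\rk_pA$ for all $p$. In particular, all $W_g(C)$ are non-negative if $A$ can be generated by $g+1$ elements. If $A$ is cyclic, then
\[
W_g(C)=\prod_{p\,:\ C_p\text{ is not cyclic}}(1-p^{-g}).
\]
\end{corollary}

\begin{proof}
The diagonal is a Lagrangian, so $\kappa_p\leq\rk_pA$. By \eqref{eq:ineq} we have $2\kappa_p\geq\dim D_p^\circ\geq2\rk_pA-1$. The rest follows from Theorems \ref{th:main} and \ref{th:pos}.
\end{proof}

The last formula extends the genus one results of \cite{MM,Ray} to every genus.

\section{Applications to theta series and stabilizer states}\label{sec_theta}

For a positive definite even lattice $M$ and $\tau$ in the Siegel upper half space of degree $g$, let
\[
\theta_M(\tau)=\sum_{v\in M^g}e\Bigl(\tfrac12\sum_{i,j}(v_i,v_j)\tau_{ij}\Bigr).
\]
Traces of these series to lower level were studied by B\"ocherer, Funke and Schulze-Pillot \cite{BFS}. The following formula allows any prime powers in the level.

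\begin{corollary}\label{cor:theta}
Let $M$ be a sublattice of finite index in a positive definite even unimodular lattice of rank $2k$. Let $N$ be its level and $D=M^\vee/M$ its discriminant form. Then
\[
\frac1{[\Sp_{2g}(\zz):\Gamma_0(N)]}\sum_{\gamma\in\Gamma_0(N)\backslash\Sp_{2g}(\zz)}\theta_M|_k\gamma
=c_g(D)\sum_{L}W_g(L/M)\,\theta_L,
\]
where $L$ runs over the even unimodular lattices with $M\subset L\subset M^\vee$.
\end{corollary}

\begin{proof}
Let $\Theta(\tau)\in\cc[D^g]$ have as its value at $x$ the theta series of the coset $x+M^g$. Since $4\mid k$, the theta transformation formula states that $\Theta|_k\gamma=\rho(\gamma)\Theta$, where $\rho:\Sp_{2g}(\zz)\to G_g(D)$ is the Weil representation, and that $\theta_M=\langle\Theta,\delta_0\rangle$ is invariant under $\Gamma_0(N)$. So the left side equals $\langle\Theta,P_g\rangle$. The Lagrangians of $D$ are the groups $L/M$, and $\langle\Theta,\psi_{L/M}\rangle=\theta_L$.
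\end{proof}

We turn to $g$ qudits of dimension $N\geq2$, with Hilbert space $(\cc^N)^{\otimes g}$. The Clifford group is generated by the gates
\begin{gather*}
|a\rangle\mapsto|a+1\rangle,\qquad |a\rangle\mapsto e\Bigl(\frac{(N+1)a^2}{2N}\Bigr)|a\rangle,\qquad
|a\rangle\mapsto\frac1{\sqrt N}\sum_{a'}e\Bigl(\frac{aa'}N\Bigr)|a'\rangle,\\
|a,a'\rangle\mapsto|a+a',a'\rangle .
\end{gather*}
For $n\geq1$ let $\mathcal M_n$ be the average of $(|\phi\rangle\langle\phi|)^{\otimes n}$ over the Clifford orbit of $|0\rangle^{\otimes g}$. Gross, Nezami and Walter \cite[Theorem 5.3]{GNW} computed $\mathcal M_n$ for prime $N$. To state the result for all $N$, we give $E=(\zz/N\zz)^n\oplus(\zz/N\zz)^n$ the form
\[
q(x,y)=\frac{N+1}{2N}\,(x\cdot x-y\cdot y).
\]
For a Lagrangian $C$ of $E$ we put $R(C)=\bigl(\sum_{(x,y)\in C}|x\rangle\langle y|\bigr)^{\otimes g}$.

\begin{corollary}\label{cor:stab}
With $\mathbf 1=(1,\ldots,1)\in E$ we have
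\[
\mathcal M_n=N^{-gn}\sum_{\substack{C\in\LL(E)\\ \mathbf 1\in C}}\ \prod_{p\mid N}
\frac{\prod_{j=n}^{\rk_pC-1}(1-p^{\,j-g-2})}{\prod_{j=0}^{n-2}(1+p^{\,j-g})}\ R(C).
\]
\end{corollary}

\begin{proof}
We identify an operator on $n$ copies of the Hilbert space with its matrix, which is a function on $E^g$. Then $R(C)$ becomes $\psi_C$. Up to inverses, the four gates act by conjugation as the translation of one coordinate by $\mathbf1$, and as $T_i$, $S_i$ and $U_{ij}$. The operator $\mathcal M_n$ is the orthogonal projection of $\delta_0$ onto the invariants of these maps.

Let $H=\langle\mathbf 1\rangle$, $K=H^\perp$ and $D=K/H$. An invariant is constant on the cosets of $H^g$. It equals its Fourier transform, so it is supported on $K^g$. By Lemma \ref{lem:span} and \eqref{eq:descent}, the invariants are therefore spanned by the $\psi_C$ with $C\supset H$. Comparing inner products with these $\psi_C$, we see that $\mathcal M_n$ is $N^{-g}$ times the pullback of $P_g(D)$ to $K^g$.

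We have $D\cong(\zz/N\zz)^{2n-2}$. If $N$ is even, then $x\cdot x-y\cdot y$ is even on $K$. Hence $D_p^\circ=D[p]$ for all $p$. The diagonal gives a Lagrangian of $D$ isomorphic to $(\zz/N\zz)^{n-1}$, so \eqref{eq:ineq} gives $\kappa_p=s_p=n-1$ for $p\mid N$. Finally $H\cong\zz/N\zz$ is a direct summand of each $C\supset H$, so $\rk_p(C/H)=\rk_pC-1$. The result now follows from Theorem \ref{th:main}.
\end{proof}

\section{Quadratic spaces attached to Lagrangians}\label{sec_local}

For Lagrangians $C$ and $C'$ we put $\partial(C,C')=[C:C\cap C']$, so that
\begin{equation}\label{eq:gram}
\langle\psi_C,\psi_{C'}\rangle=|D|^{g/2}\,\partial(C,C')^{-g}.
\end{equation}
Let $K$ be a subgroup of $D$ that contains a Lagrangian, and let $H=K^\perp$. Then $H$ is isotropic and $K/H$ is a finite quadratic module. Its Lagrangians are the groups $C/H$ with $C\in\LL(D)$ and $C\subset K$. For $C'\in\LL(D)$ and $f\in\cc[D^g]$ we define
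\[
C'_K:=(C'\cap K)+H,\qquad (\pi_Kf)(x+H^g):=\sum_{h\in H^g}f(x+h)\quad(x\in K^g).
\]

\begin{lemma}\label{lem:gate}
The group $C'_K$ is a Lagrangian contained in $K$, and $\partial(C'_K,C')=[H:H\cap C']$. For every Lagrangian $C\subset K$ we have
\begin{equation}\label{eq:gate}
\partial(C,C')=\partial(C,C'_K)\,\partial(C'_K,C').
\end{equation}
Moreover
\begin{equation}\label{eq:descent}
\pi_K\psi_{C'}=|H\cap C'|^g\,\psi_{C'_K/H}.
\end{equation}
\end{lemma}

\begin{proof}
The group $C'_K$ is a sum of two orthogonal isotropic groups, and $(C'_K)^\perp=(C'+H)\cap K=C'_K$. Since $H\subset C\subset K$, we have $C\cap C'_K=(C\cap C')+H$. This group contains $C\cap C'$ with index $[H:H\cap C']$, so $\partial(C,C')=\partial(C,C'_K)[H:H\cap C']$. The case $C=C'_K$ gives the value of $\partial(C'_K,C')$, and \eqref{eq:gate} follows. For $x\in K$, the coset $x+H$ meets $C'$ if and only if $x\in C'_K$, and it then meets it in $|H\cap C'|$ elements. This proves \eqref{eq:descent}.
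\end{proof}

We recall some standard facts on a quadratic space $Y$ over $\ff_p$, valid also for $p=2$; see \cite[Section 9.4]{BCN} and \cite[Chapter 11]{taylor}. A subspace is \emph{singular} if the form vanishes on it. The \emph{radical} consists of the singular vectors orthogonal to $Y$, and it lies in every maximal singular subspace. The quotient $V$ of $Y$ by its radical is the orthogonal sum of $\nu$ hyperbolic planes and an anisotropic space of dimension $a\leq2$. We say that $V$ has \emph{type} $(\nu,a)$. Its maximal singular subspaces all have dimension $\nu$. If $B\subset V$ is singular, then $B^\perp/B$ has type $(\nu-\dim B,a)$. The number of singular subspaces of $V$ of dimension $\nu-l$ is
\begin{equation}\label{eq:count}
\binom{\nu}{l}_p\ \prod_{j=l}^{\nu-1}(1+p^{\,a+j}),
\end{equation}
where $\binom{\nu}{l}_p$ is the Gaussian binomial coefficient. If $a=0$, then $\binom\nu j_pp^{j(j-1)/2}$ maximal singular subspaces meet a given one in codimension $j$.

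For the rest of this section $D$ is a $p$-group, and we omit the subscript $p$ from $\rk$, $\kappa$, $s$ and $D^\circ$. For a Lagrangian $C$ we define
\[
Y(C):=(D/C)[p],\qquad \bar q(x+C):=p\,q(x)\in\tfrac1p\zz/\zz\cong\ff_p .
\]
If $px\in C$ and $c\in C$, then $p^2q(x)=q(px)=0$ and $p\,b(x,c)=b(px,c)=0$. So $\bar q$ is a well-defined quadratic form on $Y(C)$.

A \emph{cell} is a subgroup $K$ that contains a Lagrangian and on which $p\,q$ vanishes. Its \emph{rank} $k(K)$ is defined by $|K|=p^{k(K)}|D|^{1/2}$. If the cell $K$ contains $C$, then $p\,b(K,K)=0$, so $pK\subset K^\perp\subset C$. Hence $K\mapsto K/C$ is a bijection from the cells of rank $k$ containing $C$ to the singular subspaces of $Y(C)$ of dimension $k$. Also $K/K^\perp$ is a quadratic space over $\ff_p$ of type $(k,0)$. By the Gaussian binomial theorem, for each Lagrangian $C_0\subset K$ we have
\begin{equation}\label{eq:cellsum}
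\sum_{\substack{C\in\LL(D)\\ C\subset K}}\partial(C,C_0)^{-g}
=\sum_{j=0}^k\binom kj_pp^{j(j-1)/2-gj}=\prod_{j=0}^{k-1}(1+p^{\,j-g})=:Z_k .
\end{equation}

For Lagrangians $C$ and $C'$ we put
\[
A(C,C'):=\bigl((C+C')/C\bigr)[p].
\]
This is a singular subspace of $Y(C)$, and it is zero only if $C=C'$. For a cell $K\supset C$ we have
\begin{equation}\label{eq:crit}
C'_K=C\iff C'\cap K\subset C\iff (K/C)\cap A(C,C')=0 .
\end{equation}

\begin{theorem}\label{th:type}
Let $C$ be a Lagrangian. The space $Y(C)$ has dimension $\rk C$, and its radical is $(C+D^\circ)/C$. The quotient $V(C)$ by the radical has type $(\rk C-\kappa,\ \kappa-s)$. Every maximal cell has rank $s$.
\end{theorem}

\begin{proof}
The group $D/C$ is dual to $C$, so $\dim Y(C)=\rk C$. The preimage of $Y(C)$ in $D$ is $(pC)^\perp$. Hence $x+C$ is orthogonal to $Y(C)$ if and only if $px\in pC$, that is, $x\in C+D[p]$. So the radical is $(C+D^\circ)/C\cong D^\circ/C[p]$, of dimension
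\[
r(C)=\dim D^\circ-\rk C .
\]
Let $(\nu(C),a(C))$ be the type of $V(C)$. Every maximal cell containing $C$ has rank $\sigma(C):=r(C)+\nu(C)$.

We first show that $\sigma$ is constant. Two Lagrangians in a common cell lie in a common maximal cell, so they have the same $\sigma$. Let $C\neq C'$, and let $K$ be the cell with $K/C=A(C,C')$. Then $C$ and $C'_K$ both lie in $K$, and $C'_K\cap C'=K\cap C'$ is strictly larger than $C\cap C'$. By induction on $\partial(C,C')$ we get $\sigma(C)=\sigma(C')$.

Next we show that $\nu(C)=0$ for some $C$. We fix $C'$ and choose $C$ with $\partial(C,C')$ as large as possible. Suppose that $Y(C)$ has a singular line $K/C$ outside $A(C,C')$. Then $C'_K=C$ by \eqref{eq:crit}. The cell $K$ contains a second Lagrangian $C_1$, and \eqref{eq:gate} gives $\partial(C_1,C')=p\,\partial(C,C')$, a contradiction. So all singular vectors of $Y(C)$ lie in the singular subspace $A(C,C')$, and this forces $\nu(C)=0$.

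Now $\rk C-\nu(C)=\dim D^\circ-\sigma$ does not depend on $C$. Since the minimum of $\nu(C)$ is $0$, this constant is $\kappa$. Hence $\nu(C)=\rk C-\kappa$ and $\sigma=s$. Finally $a(C)=\rk C-r(C)-2\nu(C)=\kappa-s$.
\end{proof}

For general $D$ the Lagrangians are the direct sums of Lagrangians of the $D_p$. So Theorem \ref{th:type} proves \eqref{eq:ineq}.

\section{Orthogonal relations}\label{sec_orth}

For $D=\zz/N\zz\oplus\widehat{\zz/N\zz}$ the matrix \eqref{eq:gram} is, up to diagonal factors, a matrix of powers of greatest common divisors. Such matrices can be inverted by an orthogonal relation of M\"obius type, as in \cite[Theorem 4.1]{aygin}. In this section we prove a relation that serves the same purpose for every $D$. In Leinster's terminology \cite{leinster}, a solution of \eqref{eq:system} is, up to a constant, a weighting of the metric space $(\LL(D),g\log\partial)$. Inclusion and exclusion over subspaces with the property \eqref{eq:gate} also appears in \cite{leinster}.

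\begin{lemma}\label{lem:vand}
Let $V$ have type $(\nu,a)$. For a singular subspace $X$ put $l=\nu-\dim X$. Then, for an indeterminate $u$,
\[
\sum_{X\subset V\text{ singular}}\frac{(-1)^l\,p^{\,l(l+a-1)}}{\prod_{j=0}^{\dim X-1}(1+p^ju)}
=\prod_{j=0}^{\nu-1}\frac{1-p^{\,\nu+a-1+j}u}{1+p^ju}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:count}, after clearing denominators we have to show that
\[
\sum_{l=0}^\nu\binom\nu l_p(-1)^lp^{\,l(l+a-1)}\prod_{j=\nu-l}^{\nu-1}(1+p^ju)\prod_{j=l}^{\nu-1}(1+p^{\,a+j})
=\prod_{j=0}^{\nu-1}(1-p^{\,\nu+a-1+j}u).
\]
Write $(\alpha;y)_l=\prod_{j=0}^{l-1}(1-\alpha y^j)$. The basic Vandermonde identity \cite[Chapter 1]{GR} states that
\[
\sum_{l=0}^\nu\binom\nu l_y\beta^l\,(\alpha;y)_l\,(\beta;y)_{\nu-l}=(\alpha\beta;y)_\nu .
\]
We take $y=1/p$, $\alpha=-p^{\nu-1}u$ and $\beta=-p^{\nu+a-1}$, and use $\binom\nu l_{1/p}=p^{-l(\nu-l)}\binom\nu l_p$.
\end{proof}

Let $D$ be a $p$-group. A \emph{facet} is a cell that contains $D^\circ$. For a facet $K$ of rank $k$ we define
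\[
m(K):=(-1)^{s-k}\,p^{\,(s-k)(\kappa-k-1)} .
\]
By Theorem \ref{th:type}, the facets containing a Lagrangian $C$ correspond to the singular subspaces $X$ of $V(C)$. Under this correspondence $l=s-k$ and $l+a-1=\kappa-k-1$. So $m(K)$ is the numerator on the left side of Lemma \ref{lem:vand}.

\begin{theorem}\label{th:orth}
Let $D$ be a $p$-group and let $C,C'\in\LL(D)$. Then
\[
\sum_{\substack{K\text{ facet}\\ C'_K=C}}m(K)=\begin{cases}1&\text{if }C=C',\\0&\text{if }C\neq C'.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $B$ be a singular subspace of $Y(C)$, with image $\bar B$ in $V(C)$. The facets $K\supset C$ with $K/C\supset B$ correspond to the singular subspaces of $\bar B^\perp/\bar B$, with the same $l$ and $a$. Lemma \ref{lem:vand} for this space, at $u=0$, gives
\begin{equation}\label{eq:one}
\sum_{\substack{K\supset C\text{ facet}\\ K/C\supset B}}m(K)=1 .
\end{equation}
Let $\mu(B)=(-1)^ip^{i(i-1)/2}$, where $i=\dim B$. The sum of $\mu(B)$ over all subspaces $B$ of a vector space is $1$ if the space is zero and $0$ otherwise. Put $A=A(C,C')$, and recall that all its subspaces are singular. By \eqref{eq:crit} and \eqref{eq:one}, the sum in the theorem equals
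\[
\sum_{K\supset C\text{ facet}}m(K)\sum_{B\subset A\cap(K/C)}\mu(B)=\sum_{B\subset A}\mu(B).
\]
Since $A=0$ if and only if $C=C'$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:indep}
For any $D$, the functions $\psi_C$ on $D^g$ are linearly independent if and only if $g\geq s_p$ for all $p$.
\end{corollary}

\begin{proof}
Since $\psi_C=\bigotimes_p\psi_{C_p}$, we may assume that $D$ is a $p$-group. Suppose that $g<s$, and let $K$ be a cell of rank $s$. The Lagrangians of $K/K^\perp$ fall into two families, and a singular subspace of dimension less than $s$ lies in equally many members of each. So the sums of the $\psi_C$ over the two families are equal.

Suppose that $g\geq s$ and $\sum_{C'}\alpha_{C'}\psi_{C'}=0$. Let $K$ be a facet and $H=K^\perp$. Each Lagrangian of $K/H$ is spanned by $g$ vectors, so the functions $\psi_{C/H}$ are linearly independent. If $C'_K=C$, then $|H\cap C'|=|H|/\partial(C,C')$. Applying $\pi_K$ and \eqref{eq:descent}, we get
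\[
\sum_{C'\,:\ C'_K=C}\alpha_{C'}\,\partial(C,C')^{-g}=0
\]
for each $C\subset K$. We multiply by $m(K)$ and sum over the facets $K\supset C$. Theorem \ref{th:orth} then gives $\alpha_C=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

The following lemma is the result of \cite{NRS} quoted in Section \ref{sec_intro}. We include a proof, which follows their method, because our notation is different.

\begin{lemma}\label{lem:span}
The functions $\psi_C$ with $C\in\LL(D)$ span the invariants of $G_g(D)$.
\end{lemma}

\begin{proof}
Each $\psi_C$ is clearly invariant. Let $N$ be the least positive integer with $Nq=0$, and let $nn'\equiv1\pmod N$. Summing over the cosets of a Lagrangian gives $\sum_{y\in D}e(nq(y))=|D|^{1/2}$. By completing the square we obtain
\begin{equation}\label{eq:unit}
(T_i^{n'}S_iT_i^nS_iT_i^{n'}f)(x)=(S_if)(x_1,\ldots,n'x_i,\ldots,x_g).
\end{equation}
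The operator $S_i^2$ changes the sign of $x_i$ and so commutes with $T_i$. Thus the case $n=n'=1$ gives $S_i^{-1}=T_i(S_iT_iS_i^{-1})T_i$.

We have $\cc[D^g]=\bigotimes_p\cc[D_p^g]$. By the Chinese remainder theorem, suitable powers of $T_i$, $S_iT_iS_i^{-1}$ and $U_{ij}$ act as the corresponding operators of $D_p$ on one factor and trivially on the others. These operators generate $G_g(D_p)$. So every invariant lies in the tensor product of the spaces of invariants of the $G_g(D_p)$, and we may assume that $D$ is a $p$-group.

Let $f$ be invariant. By the invariance under $T_i$ and $U_{ij}$, it is supported on the tuples that generate isotropic subgroups. By \eqref{eq:unit} and the invariance under $U_{ij}$, it is invariant under $\GL_g(\zz/N\zz)$. This group is transitive on the $g$-tuples that generate a given subgroup. Hence $f$ lies in the span $\mathcal V$ of the indicator functions $1_{H^g}$ with $H$ isotropic.

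Let $Q$ be the operator that restricts a function to the tuples generating isotropic subgroups and then averages it over $\GL_g(\zz/N\zz)$. We have $QS_1f=f$. For isotropic $H$ put $\lambda_H=|H|/|D|^{1/2}$. Then $S_11_{H^g}=\lambda_H1_{H^\perp\times H^{g-1}}$, and therefore
\[
QS_11_{H^g}=\lambda_H\Bigl(1_{H^g}+\sum_J\frac{\phi_1(J/H)}{\phi_g(J/H)}\bigl(1_{J^g}-1_{(H+pJ)^g}\bigr)\Bigr).
\]
Here $J$ runs over the isotropic groups $J\supsetneq H$ with $J/H$ cyclic, and $\phi_i$ counts generating $i$-tuples. This formula is triangular with respect to inclusion. Its diagonal coefficient is at most $\lambda_H$, which is less than $1$ unless $H$ is a Lagrangian. So $1$ is not an eigenvalue of $QS_1$ on the quotient of $\mathcal V$ by the span of the $\psi_C$. Hence $f$ lies in that span.
\end{proof}

Since $\langle\delta_0,\psi_C\rangle=1$, Lemma \ref{lem:span} shows that $P_g$ is the only element of the span of the $\psi_C$ that satisfies
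\begin{equation}\label{eq:char}
\langle P_g,\psi_{C'}\rangle=1\quad\text{for all }C'\in\LL(D).
\end{equation}
In particular $P_g(D)=\bigotimes_pP_g(D_p)$. The right side in Theorem \ref{th:main} factors in the same way, so we may assume that $D$ is a $p$-group.

For a facet $K$ of rank $k$ we put
\[
u_K=\frac1{|D|^{g/2}Z_k}\sum_{\substack{C\in\LL(D)\\ C\subset K}}\psi_C .
\]
By \eqref{eq:gram}, \eqref{eq:gate} and \eqref{eq:cellsum} we have $\langle u_K,\psi_{C'}\rangle=\partial(C'_K,C')^{-g}$ for every Lagrangian $C'$. We group the facets according to the value of $C'_K$ and apply Theorem \ref{th:orth}:
\[
\Bigl\langle\sum_Km(K)u_K,\ \psi_{C'}\Bigr\rangle
=\sum_{C\in\LL(D)}\partial(C,C')^{-g}\sum_{K\,:\ C'_K=C}m(K)=1 .
\]
By \eqref{eq:char} it follows that
\[
P_g=\sum_Km(K)u_K=|D|^{-g/2}\sum_{C\in\LL(D)}\Bigl(\sum_{K\supset C}\frac{m(K)}{Z_{k(K)}}\Bigr)\psi_C .
\]
It remains to evaluate the inner sum. Let $r$ be the dimension of the radical of $Y(C)$ and let $(\nu,a)$ be the type of $V(C)$. By Theorem \ref{th:type} we have $r+\nu=s$, $r+\nu+a=\kappa$ and $\nu=\rk C-\kappa$. The facet that corresponds to $X\subset V(C)$ has rank $r+\dim X$. Lemma \ref{lem:vand} with $u=p^{r-g}$ gives
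\[
\sum_{K\supset C}\frac{m(K)}{Z_{k(K)}}
=\frac1{Z_r}\prod_{j=0}^{\nu-1}\frac{1-p^{\,\kappa+j-g-1}}{1+p^{\,r+j-g}}
=\frac{W_g(C)}{Z_s}.
\]
This proves Theorem \ref{th:main}. \qed

\section{Proof of the positivity criterion}\label{sec_pos}

We now prove Theorem \ref{th:pos}. Suppose that $p$ is not obstructive. Then either the product $\prod_{j=\kappa_p}^{\rk_pC-1}(1-p^{j-g-1})$ is empty, or $\kappa_p\leq g+1$. In the second case all its factors are positive, unless the index $j=g+1$ occurs and the product is zero. This proves (i).

For (ii), let $p$ be obstructive. We write $\kappa=\kappa_p$ and $s=s_p$, and we choose a Lagrangian $C$ with $\nu=\rk_pC-\kappa\geq1$. The proof has three steps.

\smallskip
\textbf{Step 1: choice of a subspace.} We identify $Y(C_p)$ with $(D/C)[p]$. Let $X$ be a singular subspace of $V(C_p)$ of dimension $\nu-1$, and let $Y'$ be the preimage of $X^\perp$ in $Y(C_p)$. Then $\dim Y'=\kappa+1$, and the quotient $V'$ of $Y'$ by its radical has type $(1,\kappa-s)$.

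If $g=1$, $\kappa-s=2$ and $s\geq2$, we make one change. We replace $Y'$ by the preimage of a subspace of $V'$ of type $(1,1)$, and we replace $V'$ by that subspace. The new $Y'$ has dimension $\kappa\geq4$.

In all cases we now have
\begin{equation}\label{eq:dim}
d:=\dim Y'\geq g+3,
\end{equation}
and $V'$ has type $(1,a)$ for some $a$. If $g=1$ and $a=2$, then $(g,\kappa,s)=(1,3,1)$.

\smallskip
\textbf{Step 2: descent.} Let $K\subset D$ be the preimage of $Y'$, and put $H=K^\perp$ and $D'=K/H$. This is a $p$-group of order $p^{2d}$. It has the Lagrangian $C_0=C/H$, and $Y(C_0)=D'/C_0=Y'$. By Theorem \ref{th:type} the least rank of a Lagrangian of $D'$ is $d-1$. So by \eqref{eq:dim} every Lagrangian $C_1$ of $D'$ of rank $d$ has
\begin{equation}\label{eq:neg}
W_g(C_1)=1-p^{\,d-g-2}<0 .
\end{equation}

By \eqref{eq:descent}, $\pi_KP_g(D)$ is a linear combination of the functions $\psi_{C_1}$ with $C_1\in\LL(D')$. For each Lagrangian $C'\subset K$ we have
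\[
\langle\pi_KP_g(D),\psi_{C'/H}\rangle=\langle P_g(D),\psi_{C'}\rangle=1 .
\]
Hence $\pi_KP_g(D)=P_g(D')$ by \eqref{eq:char}. The map $\pi_K$ preserves non-negative functions. By \eqref{eq:descent} it also preserves non-negative combinations of the $\psi_C$. So it is enough to prove the assertions of (ii) for $P_g(D')$.

\smallskip
\textbf{Step 3: negativity.} Suppose first that $(g,\kappa,s)=(1,3,1)$. Then $Y'$ has radical zero, so the maximal cells of $D'$ have rank $1$. By Corollary \ref{cor:indep} the weights of $P_1(D')$ are unique, and by \eqref{eq:neg} the weight of $C_0$ is negative.

In all other cases $V'$ has an anisotropic subspace $V''$ of codimension at most $g$. Indeed, a hyperbolic plane contains an anisotropic line, and a space of type $(1,1)$ or $(1,2)$ contains an anisotropic plane. Let $K_0\subset K_1$ be the preimages in $D'$ of the subspaces $0\subset V''$ of $V'$. The group $K_1^\perp$ is dual to $V'/V''$, so it is generated by the entries of some $x\in(D')^g$.

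For a Lagrangian $C_1$ of $D'$ we have $\psi_{C_1}(x)=1$ if and only if $C_1\subset K_1$, and this holds for $C_1=C_0$. Let $C_1\subset K_1$. Its image in $V''$ is singular, hence zero, so $C_1\subset K_0$. Since $K_0/C_0$ is the radical of $D'/C_0$, we have $b(pD',K_0)=0$. Thus $pD'\subset K_0^\perp\subset C_1$, and $\rk_pC_1=\dim D'/C_1=d$. By \eqref{eq:neg} and Theorem \ref{th:main} we conclude that
\[
P_g(D')(x)=c_g(D')\sum_{C_1\subset K_1}W_g(C_1)<0 .
\]
A function with a negative value is not a non-negative combination of the $\psi_{C_1}$. This completes the proof of Theorem \ref{th:pos}. \qed

\end{document}
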